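\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage{enumerate}
\usepackage[colorlinks,breaklinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Lbar}{\overline{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\hh}{\hat{h}}
\newcommand{\fh}{\mathfrak{h}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Prep}{Prep}

\title[Height inequalities in products of dynamical systems]{Height inequalities in products of polarized dynamical systems}
\author{Claude}
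\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be a subvariety of a product of polarized dynamical systems in which points of arbitrarily small canonical height are dense. We show that every component of every fibre of a coordinate projection of $Y$ has essential minimum at most a constant times the height of the base point. We also determine all linear inequalities between the canonical heights of the coordinates on an open subset of $Y$. They are the inequalities satisfied by the degrees of curves, and they hold without an error term. This extends the height coincidences of Mavraki, Schmidt and Wilms from hypersurfaces in $\bP_1^n$ to arbitrary factors and arbitrary codimension, and makes them quantitative with optimal constants.
\end{abstract}
\maketitle

\section{Introduction}

This paper compares the canonical heights of the coordinates on subvarieties with many small points. We work over a field $K$ which is a number field or the function field of a curve over an algebraically closed field of any characteristic. For $i=1,\dots,n$ let $f_i\colon X_i\to X_i$ be an endomorphism of a projective variety over $K$, and let $L_i$ be an ample line bundle with $f_i^*L_i\cong L_i^{\otimes d_i}$ and $d_i\ge2$. The degrees $d_i$ may differ. Put $X=X_1\times\dots\times X_n$ and $\Phi=(f_1,\dots,f_n)$. For $\ba\in\bR^n$ we write
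$$\hh_{\ba}(x)=\sum_{i=1}^n a_i\hh_{f_i}(x_i),\qquad L_{\ba}=\sum_{i=1}^n a_i\pi_i^*L_i,$$
where $\hh_{f_i}$ is the Call--Silverman height \cite{CS} and $\pi_i$ is the $i$-th projection. For $I\subseteq\{1,\dots,n\}$ let $\pi_I\colon X\to X_I=\prod_{i\in I}X_i$ be the projection. We write $\hh_I$ and $L_I$ when $\ba$ is the indicator vector of $I$, and $\hh_\Phi$ and $L$ when $\ba=(1,\dots,1)$.

Subvarieties are closed, irreducible and defined over $\Kbar$. The essential minimum $e_1(Y)$ of a subvariety $Y\subseteq X$ is the infimum of all $t$ such that the points with $\hh_\Phi\le t$ are Zariski dense in $Y$. We call $Y$ \emph{small} if $e_1(Y)=0$. This holds whenever $Y$ contains a generic sequence whose heights tend to zero.

\begin{theorem}\label{main}
Let $Y\subseteq X$ be a small subvariety and let $I\subseteq\{1,\dots,n\}$. There is a constant $c$ such that for every $z\in\pi_I(Y)(\Kbar)$ and every irreducible component $W$ of $Y\cap\pi_I^{-1}(z)$ we have
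$$e_1(W)\le c\,\hh_I(z).$$
In particular, $\hh_\Phi(x)\le c\,\hh_I(x)$ for every $x\in Y(\Kbar)$ that is isolated in its fibre, and all components of fibres over points of height zero are small.
\end{theorem}

The second theorem says exactly which linear inequalities hold between the heights of the coordinates.

\begin{theorem}\label{cone}
Let $Y\subseteq X$ be a small subvariety, $x\in Y(\Kbar)$ and $\ba\in\bR^n$. If $L_\ba\cdot C\ge0$ for every irreducible curve $C\subseteq Y$ through $x$, then $\hh_\ba(x)\ge0$. Consequently, for every Zariski open subset $U\subseteq Y$ the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\hh_\ba\ge0$ on $U(\Kbar)$.
\item $\hh_\ba$ is bounded from below on $U(\Kbar)$.
\item $L_\ba\cdot C\ge 0$ for every irreducible curve $C\subseteq Y$ that meets $U$.
\end{enumerate}
\end{theorem}

For example, $\hh_\ba\geq 0$ on all of $Y$ if and only if $L_\ba|_Y$ is nef. For hypersurfaces in a power of the projective line we obtain explicit constants.

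\begin{corollary}\label{hypersurface}
Let $X=\bP_1^n$ and $L_i=\cO(1)$, and let $H\subseteq X$ be a small hypersurface of multidegree $(D_1,\dots,D_n)$. Let $E_j\subseteq H$ be the union of the lines in $H$ on which only the $j$-th coordinate varies. Then
$$\hh_{f_j}(x_j)\le\sum_{i\ne j}D_i\,\hh_{f_i}(x_i)\qquad\text{for all }x\in (H\setminus E_j)(\Kbar).$$
\end{corollary}

The coincidence relation for preperiodic points holds over every field.

\begin{theorem}\label{preperiodic}
Let the systems $(X_i,f_i,L_i)$ be defined over an arbitrary algebraically closed field, and let $Y\subseteq X$ be a subvariety in which the $\Phi$-preperiodic points are Zariski dense. If a closed point $x\in Y$ is isolated in its fibre under $\pi_I|_Y$ and $\pi_I(x)$ is preperiodic, then $x$ is preperiodic.

In particular, let $f$ and $g$ be polarized endomorphisms of a projective variety, possibly with different polarizations, and let $Z$ be the Zariski closure of $\Prep(f)\cap\Prep(g)$. Then $\Prep(f)\cap Z=\Prep(g)\cap Z$.
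\end{theorem}

We compare two heights through a space of auxiliary sections. It consists of the tuples of sections of a multiple of one polarization that are proportional to the coordinates of a map approximating the other height. The small points force this linear space to have small height. If a point violated the desired inequality, each vanishing condition imposed at that point would lower the height of the space by a definite amount, and it would become negative. This argument applies unless all auxiliary sections already vanish to high order at the point. In that case we show that the point lies on a small subvariety of lower dimension, and we use induction. Neither equidistribution nor the arithmetic Hodge index theorem is needed.

None of the coefficients in Corollary \ref{hypersurface} can be lowered in general. If all $f_i$ are the squaring map and $H$ is given by $x_j=\prod_{i\ne j}x_i^{D_i}$, then equality holds whenever the $x_i$ with $i\neq j$ are non-negative powers of one element of $\Kbar^*$. The hypothesis of Theorem \ref{main} is also necessary once $\pi_I(Y)$ is small, because the conclusion then implies that $Y$ is small.

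Mavraki, Schmidt and Wilms \cite[Theorem 1.1]{MSW} proved, in the situation of Corollary \ref{hypersurface}, that the left hand side vanishes when the right hand side does. The case $n=2$ goes back to Mimar \cite{Mim}. For factors of higher dimension, the closest results are those of Yuan and Zhang \cite{YZ1,YZ2} and, in positive characteristic, Carney \cite{Car}. They show that $\Prep(f)=\Prep(g)$ when the set $Z$ in Theorem \ref{preperiodic} is the whole variety; see \cite[\S4.5]{YZ1} for related questions. Their method also applies to proper subvarieties when $f$ and $g$ have a common polarization. For different polarizations it uses the action of $f$ and $g$ on the Picard group, which is not available on a subvariety that is not known to be preperiodic. For abelian varieties, the smallness of general torsion fibres of a summation map is a step in the proof of the geometric Bogomolov conjecture by Xie and Yuan \cite{XY}.

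Several of our tools have precedents. Comparing heights by auxiliary polynomials is classical; see for instance Habegger \cite{Hab}. Bases built from iterates appear in the work of Looper \cite{Loo}. Our bound \eqref{heightP} takes the place of Yuan's arithmetic Siu inequality \cite{Yuan}, and the passage from spaces of sections to heights of individual points is close in spirit to Balla\"y \cite{Bal}. As in \cite{MSW}, we lower dimensions by the induction formula of Chambert-Loir and Thuillier \cite{CLT}.

The dynamical Bogomolov conjecture predicts a classification of the small subvarieties. For split maps of $\bP_1^n$ in characteristic zero see \cite{GNY,MSW,MS}, and see \cite{JY} for uniform versions. We do not prove the conjecture, and we use none of its known cases. Theorem \ref{main} does show that one expected property passes to products: if the points of height zero are dense in every small subvariety of each $X_i$, then the same holds for $X$. Indeed, one applies induction on $n$ to the fibres of $Y$ over the points of height zero of $\pi_1(Y)$.

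\section{Preliminaries}\label{prelim}

For Theorem \ref{preperiodic} we need more general fields. A \emph{product formula field} is a field $K$ with a non-empty family of non-trivial absolute values $|\cdot|_v$, indexed by a measure space $M(K)$, such that $\log|\alpha|_v$ is integrable with integral zero for every $\alpha\in K^*$. The archimedean absolute values are normalized by $|2|_v=2$, so they form a set of finite measure. Finite extensions inherit this structure, compatibly with integrals \cite[Chapter 3]{CM}. We pass to a finite extension whenever this is needed to define finitely many given objects. We call the two kinds of fields fixed at the start of the introduction \emph{classical}. For them the integral is the usual weighted sum over places.

For a non-zero vector $z$ put $|z|_v=\max_j|z_j|_v$ and $h(z)=\int\log|z|_v$. We define $h_2(z)$ in the same way with the Euclidean norm at the archimedean places. Thus $h\le h_2\le h+O(\log r)$ on $\Kbar^r$. For a linear subspace $V\subseteq\Kbar^r$ let $h_2(V)$ be the height of its Pl\"ucker vector, with $h_2(0)=0$. We have
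\begin{equation}\label{subspaces}
\begin{gathered}
h_2(V)\ge0,\qquad h_2(V^\perp)=h_2(V),\qquad h_2(V\cap V')\le h_2(V)+h_2(V'),\\
h_2(V\otimes z)=h_2(V)+\dim V\cdot h_2(z).
\end{gathered}
\end{equation}
See \cite[\S2.8]{BG}. The proofs use only local inequalities and the product formula.

If $K$ is classical, Siegel's lemma gives a constant $C_K$ such that every subspace $V\subseteq K^r$ is spanned by finitely many non-zero vectors $z_j$ with
\begin{equation}\label{siegel}
\sum_j h(z_j)\le C_K\,(h_2(V)+r).
\end{equation}
For number fields this is the theorem of Bombieri and Vaaler \cite[\S2.9]{BG}. If $K$ is the function field of a curve $B$ of genus $g$, with the standard normalization, then $V$ defines a subbundle $\mathcal V\subseteq\cO_B^r$ of degree $-h_2(V)$. Fix $\varphi\colon B\to\bP_1$ of degree $k\geq 1$ and write $\varphi_*\mathcal V=\bigoplus\cO(-n_j)$. The summands give spanning vectors of height at most $kn_j$, and $\sum n_j=h_2(V)+(k+g-1)\dim V$ by Riemann--Roch.

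By Fakhruddin \cite[Corollary 2.2]{Fak}, a multiple of $L_i$ gives an embedding of $X_i$ in a projective space to which $f_i$ extends. Passing to this multiple only rescales $\hh_{f_i}$. \emph{We therefore assume that each $X_i$ is a projective space and $L_i=\cO(1)$.} Let $T_{i0},T_{i1},\dots$ be its coordinates and let $F_i$ be a homogeneous lift of $f_i$. The functions $G_{i,v}=\lim_k d_i^{-k}\log|F_i^{\circ k}|_v$ satisfy
\begin{equation}\label{green}
\bigl|G_{i,v}(z)-d_i^{-k}\log|F_i^{\circ k}(z)|_v\bigr|\le d_i^{-k}c_0(v)\qquad(k\ge0)
\end{equation}
for an integrable function $c_0$, and $\hh_{f_i}=\int G_{i,v}$. For $\ba\in\bZ_{\ge0}^n$ the canonical norm of a form $u$ of multidegree $\ba$ at the point with coordinates $z=(z_1,\dots,z_n)$ is
$$\|u(z)\|_v=|u(z)|_v\exp\Bigl(-\sum_i a_iG_{i,v}(z_i)\Bigr).$$

We keep the notation $L_\ba$, $\hh_\ba$ and $\|\cdot\|_v$ for pullbacks to a projective variety $Y$ mapping to $X$. If the map is finite, we define $e_1$ and smallness as before. A finite set $S\subseteq H^0(Y,L_\ba)$ has \emph{size at most $t$} if there is an integrable function $c$ with $\int c\le t$ such that $\log\|s(y)\|_v\le c(v)$ for all $s\in S$, $v\in M(K)$ and $y\in Y(\Kbar_v)$. The ring $\bigoplus_m H^0(Y,mL_\ba)$ is finite over $\bigoplus_mH^0(X,mL_\ba)$. Integral equations then show that every finite set has finite size.

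For $\bb\in\bZ_{\ge0}^n$ and $k\ge0$ put $m_k=(d_1\cdots d_n)^k$. Let $\phi_{\bb,k}$ be the following morphism from $X$ to a projective space that does not depend on $k$. On each factor with $b_i>0$ apply $f_i^{\circ k}$ and raise the coordinates to the power $b_im_k/d_i^k$, and then take the Segre embedding of these factors. We have $\phi_{\bb,k}^*\cO(1)=m_kL_\bb$. By \eqref{green}, the logarithms of the canonical metric and of the pullback of the standard metric differ by $O(2^{-k}m_kc_0(v))$. In particular,
\begin{equation}\label{approx}
h\circ\phi_{\bb,k}=m_k\bigl(\hh_\bb+O(2^{-k})\bigr).
\end{equation}

If $K$ is classical, the canonical metrics define nef adelic line bundles $\Lbar_\ba$ for $\ba\in\bZ_{\ge0}^n$. Intersection numbers of nef adelic line bundles are non-negative \cite{Zh1,YZ3}. For a nef adelic line bundle $\overline N$ that is ample on a projective variety $Z$, the fundamental inequality \cite[Theorem 1.10]{Zh1}, \cite[Section 4]{Gub} gives
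\begin{equation}\label{fundamental}
\frac{(\overline N^{\dim Z+1}|Z)}{(\dim Z+1)\deg_NZ}\le e_1(Z,\overline N)\le\frac{(\overline N^{\dim Z+1}|Z)}{\deg_NZ},
\end{equation}
where $e_1(Z,\overline N)$ is the essential minimum of $h_{\overline N}$. For $Z$ finite over $X$ put $\fh(Z)=(\Lbar^{\dim Z+1}|Z)$, and extend $\fh$ linearly to cycles. Then $Z$ is small if and only if $\fh(Z)=0$. In that case all top intersection numbers of the bundles $\Lbar_\ba$ on $Z$ vanish. For a non-zero $s\in H^0(Z,L_\ba)$ of size at most $t$, the induction formula \cite{CLT} gives
\begin{equation}\label{induction}
\fh(\operatorname{div}s)\le(\Lbar_\ba\cdot\Lbar^{\dim Z}|Z)+t\deg_LZ\le\max_i a_i\cdot\fh(Z)+t\deg_LZ .
\end{equation}

Finally, we recall three geometric facts. For a subvariety $Z$ of a projective variety $Y$, let $\ord_Z$ be the order with respect to the maximal ideal of $\cO_{Y,Z}$. It need not be a valuation, and $\ord_Y(s)=0$ for $s\ne0$. Let $Z\ne Y$.
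\begin{enumerate}[(G1)]
\item There are finitely many divisorial valuations $w_j$ with centre $Z$ and a constant $C$ such that for $s\in\cO_{Y,Z}$ and integers $\ell\ge1$, the inequality $\min_jw_j(s)\ge C\ell$ implies $\ord_Z(s)\ge\ell$. These are the Rees valuations of the maximal ideal \cite{Rees}.
\item If $Y$ is normal, then every divisorial valuation $w$ with centre $Z$ satisfies $w\le C_w\ord_Z$ on $\cO_{Y,Z}$. This is the theorem of Izumi and Rees; see \cite{HS}.
\item If an $\bR$-line bundle $N$ on $Y$ is not pseudoeffective, then there are a projective birational morphism $\mu\colon Y'\to Y$ and ample line bundles $H_j$ on $Y'$ with $\mu^*N\cdot H_1\cdots H_{\dim Y-1}<0$. See \cite[Theorem 2.2]{BDPP}, and \cite[Section 2]{FL} for its extension to every characteristic.
\end{enumerate}

\section{Proof of Theorems \ref{main}, \ref{cone} and \ref{preperiodic}}

We begin with some lemmas. Until further notice $K$ is a product formula field and $Y$ is a projective variety of dimension $d\ge1$.

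We say that a line bundle $N$ on $Y$ \emph{vanishes along} a subvariety $Z$ if there is $\sigma>0$ such that $\ord_Z(\tau)\ge\sigma m$ for all large $m$ and all $\tau\in H^0(Y,mN)$. If this fails, then vanishing to high order along $Z$ imposes many conditions.

\begin{lemma}\label{conditions}
Let $N$ be a big line bundle on $Y$ that does not vanish along $Z$. For every $\delta>0$ there is $\gamma>0$ such that for all sufficiently divisible $m$ the subspace
$$\{\tau\in H^0(Y,mN):\ord_Z(\tau)\ge\delta m\}$$
has codimension at least $\gamma m^d$.
\end{lemma}

\begin{proof}
For $Z=Y$ this follows from bigness. Otherwise (G1) gives a divisorial valuation $w$ with centre $Z$ such that the infimum of $w(\tau)/m$ over all $m\geq 1$ and all $\tau\in H^0(Y,mN)$ is zero. Choose $\tau\in H^0(Y,kN)$ with $w(\tau)\le\delta k/2$.

A flag at a general point of the divisor defining $w$ gives a surjective valuation $\nu\colon\Kbar(Y)^*\to\bZ^d$, for the lexicographic order, whose first coordinate is $w$. Since $N$ is big, every rational function is a quotient of sections of a multiple of $N$. Hence there are $\tau_0,\dots,\tau_d\in H^0(Y,k'N)$ such that the values $\nu(\tau_j/\tau_0)$, $1\le j\le d$, form a basis of $\bZ^d$.

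Take a rational $\theta\in(0,1)$ with $\theta\max_jw(\tau_j)<\delta k'/2$. Multiply $\tau^{(1-\theta)m/k}$ by the monomials of degree $\theta m/k'$ in the $\tau_j$. This gives at least $(\theta m/k')^d/d!$ sections of $mN$ with distinct values under $\nu$ and with $w<\delta m$. Every non-trivial linear combination of them satisfies $\ord_Z\le w<\delta m$.
\end{proof}

From now on $Y$ comes with a finite morphism to $X$. We fix $\ba\in\bZ_{>0}^n$ and put $A=L_\ba$. For a form $u$ on $X$ and a multi-index $\beta$, let $\Delta^\beta u$ be the coefficient of $t^\beta$ after the substitution $T_{ij}\mapsto T_{ij}+t_{ij}T_{i0}$ for $j\ge1$. It is a form of the same multidegree as $u$. On the chart where all $T_{i0}=1$ it is the Taylor coefficient $\partial^\beta u$. Here and below $\partial^\beta$ denotes the divided derivative.

\begin{lemma}\label{forms}
There are finite sets $S_m$ of size $O(\sqrt m)$ that span $H^0(X,mA)$. For every $\eta>0$ there is a constant $C_\eta$ such that for all $m$ and $\ell$ the set $\{\Delta^\beta u:u\in S_m,\ |\beta|\le\ell\}$ has size at most $\eta m+C_\eta(\ell+\sqrt m)$. This remains true if the coordinates of each $X_i$ are permuted in the definition of $\Delta^\beta$.
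\end{lemma}

\begin{proof}
For each $i$ choose $k$ with $d_i^k\le\sqrt m<d_i^{k+1}$. The coordinates of $F_i^{\circ k}$ form a regular sequence, so the ideal they generate contains all forms of degree at least $(\dim X_i+1)d_i^k$. By induction on the degree, the forms of degree $ma_i$ are spanned by products of at most $(\dim X_i+1)d_i^k$ variables and at most $ma_i/d_i^k$ coordinates of $F_i^{\circ k}$. Such a product has $O(\sqrt m)$ factors, each of norm at most $e^{c_0(v)}$ by \eqref{green}. Taking products over $i$ gives $S_m$.

For the second assertion fix another integer $k$. There is an integrable function $c_1\ge0$ such that
$$|F_i^{\circ k}(z)|_v\ge e^{-c_1(v)}|z|_v^{d_i^k},\qquad |F_i^{\circ k}(z')-F_i^{\circ k}(z)|_v\le e^{c_1(v)}R\,|z|_v^{d_i^k}$$
whenever $|z'-z|_v\le R|z|_v$ and $R\le1$. For $R=R_v=e^{-2c_1(v)}$ these inequalities and \eqref{green} give
$$G_{i,v}(z')\le G_{i,v}(z)+\omega(v),\qquad \omega(v)=2^{-k}\bigl(2c_0(v)+\log^+|2|_v\bigr).$$
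Cauchy's inequality on the polydisc $|t|_v\le R_v$ now yields
$$\log\sup\|\Delta^\beta u\|_v\le\log\sup\|u\|_v+m\,\omega(v)\sum_ia_i+2|\beta|\,c_1(v).$$
We choose $k$ so large that $\sum_ia_i\int\omega\le\eta$.
\end{proof}

Fix finitely many sections $b_j\in H^0(Y,n_jA)$ that generate $\bigoplus_mH^0(Y,mA)$ as a module over $\bigoplus_mH^0(X,mA)$. Choose a basis $\cB_m$ of $H^0(Y,mA)$ among the sections $b_ju$ with $u\in S_{m-n_j}$, where $S_0=\{1\}$. It has size $O(\sqrt m)$. Heights of vectors, linear forms and subspaces in $H^0(Y,mA)$ and its powers will always be taken with respect to $\cB_m$.

The next lemma provides Taylor coefficients on $Y$, also along its singular locus.

\begin{lemma}\label{taylor}
Let $W\subseteq Z\subseteq Y$ be subvarieties. There is an integer $\kappa\geq 0$ such that for all $m,\ell\ge1$ there is a finite sequence of linear maps
$$\Lambda_0,\Lambda_1,\dots\colon H^0(Y,mA)\to H^0(Z,(m+\kappa\ell)A)$$
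with the following properties.
\begin{enumerate}[\rm(a)]
\item If $\Lambda_k(s)=0$ for all $k$, then $\ord_Z(s)\ge\ell$.
\item If $\Lambda_j(s)=0$ for all $j<k$, and $s'=gs$ is another global section with $g\in\cO_{Y,Z}$, then $\Lambda_k(s')=g|_Z\cdot\Lambda_k(s)$.
\item We have $\ord_W(\Lambda_k(s))\ge\ord_W(s)-2\ell$, where the first order is taken on $Z$ and the second on $Y$.
\item For every $\eta>0$ there is a constant $C_\eta$, independent of $k$, $\ell$ and $m$, such that $\Lambda_k(\cB_m)$ has size at most $\eta m+C_\eta(\ell+\sqrt m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
After permuting coordinates, no $T_{i0}$ vanishes identically on $W$. Put $T_0=\prod_iT_{i0}^{a_i}$. The functions $T_{ij}/T_{i0}$ and $b_j/T_0^{n_j}$ embed the affine variety $Y_0=\{T_0\ne0\}$ in an affine space $\mathbb A^p$ with coordinates $x_1,\dots,x_p$. Let $F=K(Z)$ and let $\xi\in Y_0(F)$ be the generic point of $Z$. Put $z=x-\xi$ and let $J\subseteq F[z]$ be the ideal of $(Y_0)_F$.

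Give the variables $z_1,\dots,z_p$ weights in $[1,2]$ that are linearly independent over $\mathbb Q$. The initial monomial of a non-zero polynomial is its monomial of least weight. Choose finitely many $g_\nu\in J$, with initial coefficient $1$, whose initial monomials generate the ideal of all initial monomials of $J$. Call the monomials outside this ideal standard. Let $\mathfrak w$ be the ideal generated by the monomials of weight at least $2\ell$. It is contained in $(z)^\ell$ and contains $(z)^{2\ell}$.

Modulo a multiple of some $g_\nu$, a non-standard monomial can be replaced by a combination of boundedly many monomials whose weights are larger by at least a fixed positive amount. After $\kappa_0\ell$ rounds of such replacements, with $\kappa_0$ independent of $\ell$, only standard monomials and elements of $\mathfrak w$ remain. Hence the standard monomials $z^{\alpha_0},z^{\alpha_1},\dots$ of weight less than $2\ell$, listed by increasing weight, span $Q=F[z]/(J+\mathfrak w)$. They are linearly independent in $Q$, since a relation would give an element of $J$ with standard initial monomial. Let $\lambda_0,\lambda_1,\dots$ be the dual basis. The replacement procedure shows the following, with $C$ independent of $k$, $\beta$ and $\ell$.
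\begin{itemize}
\item[$(*)$] Each $\lambda_k(z^\beta)$ is a signed sum of at most $C^\ell$ products of at most $\kappa_0\ell$ coefficients of the $g_\nu$.
\end{itemize}
The ring $Q$ is a quotient of $\cO_{Y_F,\xi}$, so $\lambda_k$ is defined on $\cO_{Y,Z}$. For $g\in\cO_{\mathbb A^p,Z}$, Taylor's formula gives
\begin{equation}\label{lambda}
\lambda_k(g|_{Y_0})=\sum_{|\beta|<2\ell}\lambda_k(z^\beta)\,(\partial^\beta g)|_Z .
\end{equation}
Write the coefficients of the $g_\nu$ as quotients of sections of $\kappa_1A$ on $Z$ with a common denominator $q_0$. We put $\kappa=\kappa_0\kappa_1$ and
$$\Lambda_k(s)=q_0^{\kappa_0\ell}\,T_0^m\,\lambda_k(s/T_0^m).$$

By $(*)$, the sections $q_0^{\kappa_0\ell}\lambda_k(z^\beta)$ of $\kappa\ell A$ are regular on $Z$ and form a set of size $O(\ell)$. For $s=b_ju\in\cB_m$, let $g$ be the product of the coordinate $b_j/T_0^{n_j}$ and the dehomogenization of $u$. Then $T_0^m\partial^\beta g$ restricts to $0$, to $b_j\Delta^{\beta'}u$ or to $T_0^{n_j}\Delta^{\beta'}u$, with $|\beta'|\le|\beta|$. So \eqref{lambda} shows that $\Lambda_k(s)$ is regular, and together with Lemma \ref{forms} it gives (d).

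By the Leibniz rule, $\partial^\beta$ lowers the order in $\cO_{\mathbb A^p,W}$ by at most $|\beta|$. Applying \eqref{lambda} to a lift of $s/T_0^m$ of the same order along $W$ gives (c).

The common kernel of the $\lambda_j$ with $j<k$ is spanned by the images in $Q$ of the monomials of weight at least that of $z^{\alpha_k}$. Multiplication by $(z)$ maps it into the kernel of $\lambda_k$. This gives (b).

If all $\Lambda_k(s)$ vanish, then $s$ has order at least $\ell$ in $\cO_{Y_F,\xi}$. The local homomorphism $\cO_{Y,Z}\to\cO_{Y_F,\xi}$ is flat, and its closed fibre $\cO_{Z_F,\xi}$ is regular because $Z$ is generically smooth. Let $R$ be the quotient of $\cO_{Y_F,\xi}$ by lifts of regular parameters of this fibre. Then $R$ is faithfully flat over $\cO_{Y,Z}$ by \cite[Corollary to Theorem 22.5]{Mat}, and its maximal ideal is generated by that of $\cO_{Y,Z}$. Hence $\ord_Z(s)\ge\ell$, which proves (a).
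\end{proof}

We come to the comparison of heights. Let $\rho\colon Y'\to Y$ be a birational morphism of projective varieties with $\rho_*\cO_{Y'}=\cO_Y$. Let $M$ be a line bundle on $Y'$, and let $h_M\colon Y'(\Kbar)\to\bR_{\ge0}$ be a function such that the following hold for every $\epsilon>0$.
\begin{enumerate}[(H1)]
\item There are an integer $m_*\ge1$ and a $K$-morphism $\psi\colon Y'\to\bP_r$ with $\psi^*\cO(1)\cong m_*M$ and $|h\circ\psi-m_*h_M|\le\epsilon m_*$. Here $r$ may depend on $\epsilon$.
\item The points with $\hh_\ba+h_M\le\epsilon$ are Zariski dense in $Y'$.
\end{enumerate}
If $Y$ is small, then by \eqref{approx} we may take $Y'=Y$, $M=L_\bb$ and $h_M=\hh_\bb$ for any $\bb\in\bZ_{\ge0}^n$. Put $N=\rho^*A-M$. A product of a section of $mN$ and a section of $mM$ will be viewed as a section of $mA$ on $Y$.

\begin{proposition}\label{key}
Let $Z\subseteq Y$ be a subvariety such that $\rho$ is an isomorphism over a neighbourhood of its generic point. Assume that $N$ is big and does not vanish along the strict transform of $Z$.
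\begin{enumerate}[\rm(1)]
\item If $Z=\{x\}$ is a point, then $h_M(x)\le\hh_\ba(x)$.
\item Let $K$ be classical. Let $W\subseteq Z$ be a subvariety and let $\sigma>0$ be such that $\ord_W(\tau u)\ge\sigma m$ for all large $m$, all $\tau\in H^0(Y',mN)$ and all $u\in H^0(Y',mM)$. Then for every $\eta>0$ there are $m'\ge1$ and a non-zero $s'\in H^0(Z,m'A)$ of size at most $4\eta m'$ with $\ord_W(s')\ge\sigma m'/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
We fix $K$ so that $Z$ and $W$ are defined over it, where $W=Z$ in (1). We will choose positive numbers $\eta$, $\delta$ and $\epsilon$, in this order. Let $\kappa$ and $C_\eta$ be given by Lemma \ref{taylor}, let $\gamma=\gamma(\delta)$ be given by Lemma \ref{conditions} for $N$ on $Y'$, and let $\psi=(u_0:\dots:u_r)$ and $m_*$ be given by (H1). We may assume that $u_0$ does not vanish at the generic point of $Z$. Finally, let $m=qm_*$ be large and sufficiently divisible, and put $\ell=\lceil\delta m\rceil$. The morphism $\psi_q=(u_0^q:\dots:u_r^q)$ satisfies $|h\circ\psi_q-mh_M|\le\epsilon m$.

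Our space of auxiliary sections is
$$P=\{(\tau u_0^q,\dots,\tau u_r^q):\tau\in H^0(Y',mN)\}\subseteq H^0(Y,mA)^{r+1}.$$
By Lemma \ref{conditions}, the subspace $P'=\{(s_0,\dots,s_r)\in P:\ord_Z(s_0)\ge\ell\}$ has codimension at least $\gamma m^d$ in $P$. We claim that
\begin{equation}\label{heightP}
h_2(P)\le C_0\,\epsilon\,m^{d+1}
\end{equation}
for large $m$, where $C_0$ does not depend on $\eta$, $\delta$ or $\epsilon$.

The $u_i$ have no common zero, so $P$ is defined by the equations $s_iu_j^q=s_ju_i^q$ in $H^0(Y',m(\rho^*A+M))$. This space has dimension at most $C_0m^d/3$ for a suitable $C_0$. By (H2) there is a set $\Sigma$ of at most $C_0m^d/3$ points, each with $\hh_\ba+h_M\le\epsilon/(r+1)$, on which evaluation of this space is injective. Hence $P=\bigcap_{y\in\Sigma}V_y$ over $\Kbar$, where $V_y$ consists of all tuples whose value at $y$ is proportional to $\psi_q(y)$. Let $\mathrm{ev}_y$ be the vector of values of $\cB_m$ at $y$. Then $V_y^\perp=\psi_q(y)^\perp\otimes\mathrm{ev}_y$. Since $\cB_m$ has size $O(\sqrt m)$, we have $h_2(\mathrm{ev}_y)\le m\hh_\ba(y)+O(\sqrt m)$ uniformly in $y$. By \eqref{subspaces},
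$$h_2(V_y)=h_2(\psi_q(y))+r\,h_2(\mathrm{ev}_y)\le2\epsilon m+O_r(\sqrt m)\le3\epsilon m .$$
Summing over $\Sigma$ and using \eqref{subspaces} again proves \eqref{heightP}.

To prove (1), suppose that $h_M(x)-\hh_\ba(x)=5\eta>0$. Choose $\delta$ with $(\kappa\hh_\ba(x)+C_\eta)\delta\le\eta$, and then $\epsilon\le\eta$ with $C_0\epsilon<\gamma\eta$. After trivializing $A$ at $x$, the maps $\Lambda_k$ of Lemma \ref{taylor} are linear forms. By part (d) of that lemma, the non-zero ones satisfy
$$h_2(\Lambda_k)\le(m+\kappa\ell)\hh_\ba(x)+\eta m+C_\eta\ell+o(m)\le m\hh_\ba(x)+3\eta m .$$
Let $P_k=\{(s_0,\dots,s_r)\in P:\Lambda_j(s_0)=0\text{ for all }j<k\}$. This is a descending chain that starts with $P$ and whose steps have codimension at most one. By (a) it ends inside $P'$. So at least $\gamma m^d$ of its steps are strict.

Consider a strict step $P_{k+1}\subsetneq P_k$, and put $g_i=(u_i/u_0)^q\in\cO_{Y,x}$. By (b), the linear forms $\varphi_i(s_0,\dots,s_r)=\Lambda_k(s_i)$ satisfy $\varphi_i=g_i(x)\varphi_0$ on $P_k$. Let $\omega$ be a Pl\"ucker vector of $P_k$. Its contraction $\omega'$ with $\varphi_0$ is a Pl\"ucker vector of $P_{k+1}$, and its contraction with $\varphi_i$ is $g_i(x)\omega'$. For the local norms defining $h_2$ we therefore have
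$$\max_i|g_i(x)|_v\cdot\|\omega'\|_v\le\|\Lambda_k\|_v\,\|\omega\|_v .$$
Taking logarithms and integrating gives
$$h_2(P_{k+1})-h_2(P_k)\le h_2(\Lambda_k)-h(\psi_q(x))\le m\bigl(\hh_\ba(x)+3\eta-h_M(x)+\epsilon\bigr)\le-\eta m .$$
By \eqref{heightP} the last member of the chain has height at most $(C_0\epsilon-\gamma\eta)m^{d+1}<0$. This contradicts \eqref{subspaces} and proves (1).

In (2) the number $\eta$ is given. Choose $\delta$ with $C_\eta\delta\le\eta$ and $\sigma-2\delta>\sigma(1+\kappa\delta)/2$, and then $\epsilon$ with $C_KC_0\epsilon\le\gamma\eta$. By \eqref{siegel} and \eqref{heightP}, the space $P$ is spanned by vectors whose heights add up to at most $\gamma\eta m^{d+1}+O(m^d)$. At least $\gamma m^d$ of these vectors lie outside $P'$. So there is a vector $(s_0,\dots,s_r)\in P\setminus P'$ of height at most $\eta m+O(1)$.

By Lemma \ref{taylor}(a), some $s'=\Lambda_k(s_0)$ is non-zero. It is a section of $m'A$ on $Z$, where $m'=m+\kappa\ell$. Expanding $s_0$ in the basis $\cB_m$ and using (d), we see that $s'$ has size at most $3\eta m+o(m)\le4\eta m'$. By (c) we have $\ord_W(s')\ge\sigma m-2\ell\ge\sigma m'/2$.
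\end{proof}

The sections in Proposition \ref{key}(2) produce small subvarieties, as follows.

\begin{lemma}\label{cutting}
Let $K$ be classical, let $Y$ be small and let $W\subsetneq Y$ be a subvariety. Suppose that there are $\bb\in\bZ_{\ge0}^n$ and $\sigma>0$ with the following property. For every subvariety $Z$ with $W\subsetneq Z\subseteq Y$ and every $\epsilon>0$, there are $m\ge1$ and a non-zero $s\in H^0(Z,mL_\bb)$ of size at most $\epsilon m$ with $\ord_W(s)\ge\sigma m$. Then $W$ is small.
\end{lemma}

\begin{proof}
For $Z\supseteq W$ let $\mu(Z)\ge1$ be the multiplicity of $\cO_{Z,W}$ and put $\theta(Z)=\fh(Z)/\mu(Z)$. Take $Z$ and $s$ as in the statement. Let $Z_j$ be the components of $\operatorname{div}s$ that contain $W$, and let $k_j$ be their coefficients. By \cite[Theorems 14.7 and 14.9]{Mat} and by \eqref{induction},
$$\sum_jk_j\mu(Z_j)\ge\sigma m\,\mu(Z),\qquad\sum_jk_j\fh(Z_j)\le m\bigl(\max_ib_i\cdot\fh(Z)+\epsilon\deg_LZ\bigr).$$
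Hence some $Z_j$ satisfies
$$\theta(Z_j)\le\sigma^{-1}\bigl(\max_ib_i\cdot\theta(Z)+\epsilon\deg_LZ\bigr).$$
Here $\sigma$ and $\bb$ do not depend on $Z$, while $\epsilon$ can be chosen after $Z$. We have $\theta(Y)=0$. By descending induction on $k\ge\dim W$, the infimum of $\theta$ over the $k$-dimensional subvarieties containing $W$ is therefore zero. For $k=\dim W$ this says that $\fh(W)=0$.
\end{proof}

We can now prove the results of the introduction. The field $K$ is classical, except in the last proof.

\begin{proof}[Proof of Theorem \ref{cone}]
For the first assertion we may replace $Y$ by a minimal small subvariety of $Y$ containing $x$. If $Y=\{x\}$, then $\hh_\ba(x)=0$. Assume that $\dim Y\ge1$.

The class $L_\ba|_Y$ is pseudoeffective. Otherwise take $\mu\colon Y'\to Y$ and $H_j$ as in (G3), and a point $x'$ above $x$. By Bertini's theorem, general members through $x'$ of high multiples of the $H_j$ cut out an irreducible curve. Its image is a curve through $x$ on which $L_\ba$ has negative degree, contrary to the hypothesis.

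Let $\ba'\in\mathbb Q^n$ satisfy $a_i'>a_i$ for all $i$. Then $L_{\ba'}|_Y$ is big, and it suffices to prove that $\hh_{\ba'}(x)\ge0$ for every such $\ba'$. Write a positive multiple of $\ba'$ as $\mathbf c-\bb$ with $\bb,\mathbf c\in\bZ_{>0}^n$. We use Proposition \ref{key} with $\rho$ the identity, $A=L_{\mathbf c}$ and $M=L_\bb$.

Suppose that $N=A-M$ vanishes along $\{x\}$. Let $W$ be maximal among the subvarieties through $x$ along which $N$ vanishes. Then $W\ne Y$ because $N$ is big. Proposition \ref{key}(2) applies to every $Z\supsetneq W$, with the same $\sigma$. By Lemma \ref{cutting} the subvariety $W$ is small, which contradicts the minimality of $Y$. So $N$ does not vanish along $\{x\}$, and Proposition \ref{key}(1) gives $\hh_\bb(x)\le\hh_{\mathbf c}(x)$, as required.

This shows that (iii) implies (i), and (i) clearly implies (ii). If $L_\ba\cdot C<0$ for a curve $C$ meeting $U$, then $-\hh_\ba|_C$ is a Weil height of positive degree. It is unbounded from above on $(C\cap U)(\Kbar)$. Hence (ii) implies (iii).
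\end{proof}

\begin{proof}[Proof of Corollary \ref{hypersurface}]
View the equation of $H$ as a binary form in the $j$-th pair of variables. Its coefficients are sections of $\sum_{i\ne j}D_i\pi_i^*L_i$, and they do not all vanish at $x$. Let $C\subseteq H$ be an irreducible curve through $x$. Over the function field $\Kbar(C)$ we obtain a non-zero binary form of height at most $\sum_{i\ne j}D_i\,\pi_i^*L_i\cdot C$. The $j$-th coordinate of $C$ is a root of it, of height $\pi_j^*L_j\cdot C$. By Gauss's lemma the height of a root is at most the height of the form. Now apply Theorem \ref{cone}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $\dim Y$. Let $J$ be the complement of $I$. The statement is trivial if $J$ is empty or $\pi_I(Y)$ is a point, so we exclude these cases. Let $T$ be the normalization of $\pi_I(Y)$. It is finite over $X_I$ and small. Put $k=\dim Y-\dim T$. We will apply Proposition \ref{key} on $T$, with $h_M$ the height of the fibres.

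By flattening there are a normal projective variety $T''$, a birational morphism $T''\to T$ and a subvariety $\cY\subseteq T''\times X_J$ that is flat over $T''$ and maps birationally onto $Y$. Let $\overline M$ be the Deligne pairing of $k+1$ copies of $\Lbar_J$ along $\cY\to T''$. It is a nef adelic line bundle, and its height function $h_M$ and intersection numbers satisfy
$$h_M(t)=(\Lbar_J^{k+1}|\cY_t),\qquad(\overline M\cdot\Lbar_I^{\dim T}|T'')=(\Lbar_J^{k+1}\cdot\Lbar_I^{\dim T}|Y)=0;$$
see \cite[Chapter 4]{YZ3}. The last equality holds because $Y$ is small.

We first check (H2) on $T''$. Let $\overline G$ be a nef adelic line bundle on $T''$ with $G$ ample. For small rational $\lambda>0$, the top self-intersection of $\Lbar_I+\lambda\overline M+\lambda^2\overline G$ is $O(\lambda^2)$, while its degree is at least $\deg_{L_I}T>0$. By \eqref{fundamental} its essential minimum is $O(\lambda^2)$. So there is a dense set of points with $\hh_I=O(\lambda^2)$ and $h_M=O(\lambda)$.

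For (H1), let $\phi_j$ be the finite morphism $\phi_{\bb,j}$ on $X_J$, where $\bb$ is the indicator vector of $J$. Sending $t$ to the Chow point of the cycle $(\phi_j)_*\cY_t$ defines a morphism $\psi_j$ on $T''$ with $\psi_j^*\cO(1)\cong m_j^{k+1}M$; see \cite[\S1]{Zh2}. These cycles have degree $O(m_j^k)$ and lie in a fixed projective space. The height of the Chow point of such a cycle differs from its arithmetic degree for the standard metric by at most a constant times its degree \cite[\S4.3]{BGS}. Passing to the canonical metric changes the arithmetic degree by $O(2^{-j}m_j^{k+1})$. Hence, uniformly on $T''(\Kbar)$,
$$h\circ\psi_j=m_j^{k+1}\bigl(h_M+O(2^{-j})\bigr).$$

Let $T''\to T'$ be the Stein factorization of the product of $T''\to T$ and $\psi_0$, and let $\rho\colon T'\to T$ be the induced birational morphism. The line bundle $M=\psi_0^*\cO(1)$ descends to a $\rho$-ample line bundle on $T'$. The sections of its multiples descend as well. Hence so do all $\psi_j$ and $h_M$, and (H1) and (H2) hold on $T'$.

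Let $E\subsetneq T$ be the closed set over which $\rho$ is not an isomorphism. By Zariski's main theorem, all fibres of $\rho$ over $E$ have positive dimension. Choose an integer $c\ge1$ such that $\rho_*\cO(-M)\otimes\cO((c-1)L_I)$ is globally generated, and put $A=cL_I$. Then $N=\rho^*A-M$ is big and has no base points outside $\rho^{-1}(E)$.

Let $\widetilde Y\subseteq T\times X_J$ be the image of $\cY$, with projection $p\colon\widetilde Y\to T$. It is finite and birational over $Y$, and so it is small. Let $z$ and $W$ be as in the theorem. Then $W$ is the image of a component of $p^{-1}(t)$ for some point $t\in T$ above $z$.

Suppose first that $t\notin E$. As $\phi_0$ is an embedding, all points of $T''$ above $t$ give the same cycle in $X_J$, and its support is $p^{-1}(t)$. Proposition \ref{key}(1) gives
$$(\Lbar_J^{k+1}|W)\le h_M(t)\le c\,\hh_I(z).$$
By \eqref{fundamental} we obtain $e_1(W)=\hh_I(z)+e_1(W,\Lbar_J)\le(c+1)\hh_I(z)$.

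To treat the points $t\in E$, it suffices to show that every irreducible component $V$ of $p^{-1}(E)$ is small. Indeed, the images of these components are then finitely many proper small subvarieties of $Y$, and $W$ is a component of a fibre of one of them. So the induction hypothesis applies.

Put $V_0=p(V)\subseteq E$. There is a subvariety $S\subseteq T'$ with $\rho(S)=V_0$ and $\dim S>\dim V_0$. By \cite{dJ} there is a smooth projective alteration $\mu\colon T^\sharp\to T'$ with a prime divisor $F$ that maps onto $S$. The divisor $F$ is covered by curves that map onto curves in fibres of $\rho$, and $N$ has negative degree on such curves. So $\mu^*N|_F$ is not pseudoeffective. On the other hand, for every non-zero $\tau\in H^0(T',mN)$ the class
$$\bigl(m\,\mu^*N-\ord_F(\mu^*\tau)\,F\bigr)\big|_F$$
is effective. As the pseudoeffective cone is closed, there is $\sigma_0>0$ with $\ord_F(\mu^*\tau)\ge\sigma_0m$ for all $m$ and $\tau$.

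The restriction of $\ord_F$ to the function field of $T$ is a multiple of a divisorial valuation with centre $V_0$. Since $T$ is normal, (G2) gives $\sigma>0$ such that $\ord_{V_0}(\tau u)\ge\sigma m$ for all $\tau\in H^0(T',mN)$ and $u\in H^0(T',mM)$.

Now let $Z$ be a subvariety with $V\subsetneq Z\subseteq\widetilde Y$. Then $p(Z)\not\subseteq E$, so Proposition \ref{key}(2) applies to $V_0\subseteq p(Z)$. Pulling its sections back to $Z$ does not increase their size, and their order along $V$ is at least their order along $V_0$. Lemma \ref{cutting}, applied to $V\subsetneq\widetilde Y$, shows that $V$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{preperiodic}]
We may assume that $\dim Y\ge1$. Over the algebraic closure of a finite field every point is preperiodic. In all other cases the systems, $Y$ and $x$ are defined over an infinite finitely generated field $K$. Such a field has a product formula structure for which every projective space has only finitely many $K$-points of bounded height. In characteristic zero this is due to Moriwaki \cite{Mor}; see also \cite[\S3.2]{CM}. In positive characteristic one takes the prime divisors of a normal projective model over a finite field, weighted by their degrees. The preperiodic points are defined over $\Kbar$ and have height zero, so $Y$ is small.

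Let $J$ be the complement of $I$ and put $\pi=\pi_I|_Y$. Since $x$ is isolated in its fibre, the first map in the Stein factorization of $\pi$ is an isomorphism near $x$. Hence $\pi^*\pi_*\cO_Y(-2L_J)\to\cO_Y(-2L_J)$ is surjective at $x$. For a large integer $c$, the line bundle $(c-1)L_I-2L_J$ therefore has a section on $Y$ that does not vanish at $x$. Adding $L$, we see that $N=cL_I-L_J$ is big and does not vanish along $\{x\}$. Proposition \ref{key}(1), with $A=cL_I+L_J$ and $M=2L_J$, gives
$$\hh_J(x)\le c\,\hh_I(x)=0.$$
So the orbit of $x$ consists of $K$-points of bounded height, and it is finite.

For the last assertion, embed each irreducible component of $Z$ diagonally in the product of the two systems, and apply the first assertion to both projections.
\end{proof}

\end{document}
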